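\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\add}{\operatorname{add}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\stHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{{\rm op}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\dg}{\mathscr{S}}
\newcommand{\ac}{\mathsf{a}}
\newcommand{\cpx}[1]{#1^{\bullet}}
\newcommand{\modcat}[1]{#1\mbox{\rm -mod}}
\newcommand{\Modcat}[1]{#1\mbox{\rm -Mod}}
\newcommand{\stmodcat}[1]{#1\mbox{\rm -\underline{mod}}}
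\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On stable equivalences induced by functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Morita theorem for stable module categories. Let $A$ and $B$ be finite-dimensional algebras over a perfect field, without nodes and without semisimple summands. Then a stable equivalence between $A$ and $B$ is of Morita type if and only if it is induced by a linear functor between the module categories, and if and only if it lifts to the dg stable categories. The functor is not assumed to be exact on either side, and the algebras are not assumed to be self-injective. For arbitrary algebras, every stable equivalence induced by a functor is composed of a node removal, an equivalence of Morita type and the inverse of a node removal. As an application, we show that for a large class of algebras all such stable equivalences come from iterated almost $\nu$-stable derived equivalences.
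\end{abstract}

\section{Introduction}

In \cite{HuXi1} and \cite{Hu}, Hu and Xi singled out the (iterated) almost $\nu$-stable derived equivalences. Such an equivalence $F$ gives an equivalence $\phi_F$ of stable module categories, and over a field the two algebras are even stably equivalent of Morita type. The second conclusion is much more useful than the first. The bimodules in an equivalence of Morita type allow one to compare, for instance, Hochschild homology and cohomology \cite{LiuXi,Xi}, and they are the starting point for lifting stable equivalences back to derived equivalences \cite{HuXi2}. For module categories, Morita's theorem produces the bimodules from the equivalence itself. In this paper we prove a counterpart for stable categories.

Let us recall the notions involved. Let $A$ and $B$ be finite-dimensional algebras over a field $k$. A \emph{stable equivalence} is a $k$-linear equivalence $\phi:\stmodcat{A}\lra\stmodcat{B}$. Following Brou\'e \cite{Broue}, it is of \emph{Morita type} if there are bimodules ${}_BM_A$ and ${}_AN_B$, finitely generated and projective on each side, such that $\phi\simeq M\otimes_A-$ and
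$$N\otimes_BM\simeq A\oplus U,\qquad M\otimes_AN\simeq B\oplus U'$$
for some projective bimodules $U$ and $U'$. We say that $\phi$ is \emph{induced by a functor} if there is a $k$-linear functor $G:\modcat{A}\lra\modcat{B}$ which preserves projective modules and induces a functor isomorphic to $\phi$. A weaker requirement is that $\phi$ has a \emph{dg lift}, that is, comes from a quasi-functor $\dg_A\lra\dg_B$. Here $\dg_A$ is the \emph{dg stable category}, the dg quotient of $\modcat{A}$ by the projective modules.

\medskip
{\parindent=0pt\bf Question:} {\it Which stable equivalences are of Morita type? Can the bimodules be recovered from an arbitrary functor inducing the equivalence?}

\medskip
There is one classical source of other equivalences. A \emph{node} is a simple module $S$, neither projective nor injective, such that the almost split sequence starting in $S$ has projective middle term. Mart\'inez-Villa \cite{MV} associated with each algebra a stably equivalent algebra without nodes, by means of a functor that is not exact in general. Our main result says that nodes and semisimple summands are the only obstacles.

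\begin{Theorem}\label{main}
Let $A$ and $B$ be finite-dimensional algebras over a perfect field, both without nodes and without semisimple direct summands. For a stable equivalence $\phi:\stmodcat{A}\lra\stmodcat{B}$ the following are equivalent.

$(1)$ $\phi$ is of Morita type.

$(2)$ $\phi$ is induced by a functor $\modcat{A}\lra\modcat{B}$.

$(3)$ $\phi$ has a dg lift.

\noindent In particular, $A$ and $B$ are stably equivalent of Morita type if and only if $\dg_A$ and $\dg_B$ are quasi-equivalent.
\end{Theorem}

The closest earlier results concern exact functors. Rickard \cite{Rickard} proved that a stable equivalence between self-injective algebras is of Morita type if it is induced by an exact functor. Dugas and Mart\'inez-Villa \cite{DMV} treated exact functors for general algebras, under an additional projectivity assumption on a dual of the bimodule. In both cases the bimodule is given from the start, namely as $G(A)$. In Theorem \ref{main} the main task is to find it. Indeed, $G(A)$ may well be zero (see the examples in Section 5). Nor can one pass to singularity categories, because these vanish for algebras of finite global dimension.

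For an arbitrary algebra $A$, let $A^{\circ}$ be obtained from $A$ by Mart\'inez-Villa's removal of nodes, followed by the deletion of all semisimple summands. Let $\rho_A:\stmodcat{A}\lra\stmodcat{A^{\circ}}$ be the resulting stable equivalence. We obtain a description of all stable equivalences that come from functors.

\begin{Corollary}\label{cornodes}
Let $\phi:\stmodcat{A}\lra\stmodcat{B}$ be a stable equivalence between arbitrary finite-dimensional algebras over a perfect field. Then $\phi$ is induced by a functor if and only if it has a dg lift, if and only if $\phi\simeq\rho_B^{-1}\psi\rho_A$ for a stable equivalence $\psi$ of Morita type between $A^{\circ}$ and $B^{\circ}$. In this case $\phi^{-1}$ is also induced by a functor.
\end{Corollary}

Recall from \cite{Hu} that the maximal $\nu$-stable $A$-module is the direct sum of the indecomposable projective modules $P$ such that $\nu_A^iP$ is projective-injective for all $i\geq0$. Its endomorphism algebra is the \emph{Frobenius part} of $A$. Theorem \ref{main} and the lifting theorem of \cite{HuXi2} give the following converse to the construction in \cite{Hu}.

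\begin{Corollary}\label{corderived}
Let $A$ and $B$ be finite-dimensional algebras over an algebraically closed field, without nodes and without semisimple direct summands. Let $\phi$ be a stable equivalence between them which is induced by a functor or has a dg lift. If the Frobenius part of $A$ is representation-finite, then $\phi\simeq\phi_F$ for an iterated almost $\nu$-stable derived equivalence $F$. If the Frobenius part is zero, then $A$ and $B$ are Morita equivalent.
\end{Corollary}

We do not claim that every stable equivalence satisfies the conditions of Theorem \ref{main}, and we do not settle the Auslander--Reiten conjecture on the number of non-projective simple modules.

Section 2 fixes notation and collects standard facts. In Section 3 we show that, in the absence of nodes, a lift of a stable equivalence is automatically exact up to homotopy. In Section 4 we construct the bimodules and prove Theorem \ref{main}. The corollaries and two examples are given in Section 5.

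\section{Preliminaries}

Throughout, $k$ is a perfect field, algebras are finite-dimensional over $k$, functors are $k$-linear, $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. We write $\Modcat{A}$ for the category of left $A$-modules, and $\modcat{A}$ for (a small version of) the category of finite-dimensional ones. Modules are finite-dimensional unless we say otherwise. The composite of $f:X\to Y$ and $g:Y\to Z$ is written $gf$.

Let $\K(A)$ be the full subcategory of the homotopy category of $\Modcat{A}$ consisting of the complexes that are homotopy equivalent to right bounded complexes over $\modcat{A}$. It is triangulated, and its morphism spaces are denoted by $\Hom_{\K}$. Every object of $\K(A)$ has a \emph{radical model}, that is, it is isomorphic to a right bounded complex over $\modcat{A}$ whose differentials are radical maps. This model is unique up to isomorphism of complexes.

For an indecomposable module $Z$, put
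$$\mu_Z(V)=\Hom_A(Z,V)/\rad_A(Z,V).$$
A homomorphism $h$ is a split monomorphism if and only if all $\mu_Z(h)$ are injective. For $X\in\K(A)$, let $\mu_Z^i(X)$ be the $i$-th cohomology of the complex obtained by applying $\mu_Z$ to any model of $X$ over $\modcat{A}$. This defines a cohomological functor, and $\mu_Z^i(X)\neq0$ exactly when $Z$ is a summand of the $i$-th term of the radical model of $X$. Suppose that $\alpha$ is an almost split sequence starting in $Z$, placed in degrees $0,1,2$. Then restriction to $Z$ is a quasi-isomorphism $\cpx{\Hom}_A(\alpha,X)\lra\mu_Z(X)$ for every module $X$, hence for every complex $X$ over $\modcat{A}$. Thus
\begin{equation}\label{eqmu}
\Hom_{\K}(\alpha,X[i])\simeq\mu_Z^i(X)\qquad\mbox{for }X\in\K(A).
\end{equation}

If an almost split sequence has projective middle term, then its left term is simple \cite[Chapter V, Section 3]{ARS}. Hence $A$ has no nodes if and only if every almost split sequence with projective middle term has projective left term.

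The finitely presented functors from $\modcat{A}$ to vector spaces are closed under kernels, cokernels and extensions. A non-zero finitely presented covariant functor has a simple quotient, and the simple covariant functors are the $\mu_Z$; see \cite{Auslander2}.

Let $C$ be a functor from $\modcat{A}$ to complexes over $\Modcat{B}$ concentrated in degrees $\leq0$. Taking total complexes extends $C$ to a dg functor on right bounded complexes over $\modcat{A}$, and so to a triangle functor between homotopy categories. We use the same letter for these extensions. The basic example is the augmented bar resolution
$$\ac V=(\cdots\lra A\otimes A\otimes V\lra A\otimes V\lra V\lra0),$$
with $V$ in degree $0$. This complex is acyclic, and it is contractible if $V$ is projective. In the homotopy category there are no non-zero morphisms from a right bounded complex of projective modules to an acyclic complex. Therefore
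\begin{equation}\label{eqa}
\Hom_{\K}(\ac W,T)\simeq\Hom_{\K}(W,T),\qquad \Hom_{\K}(W,\ac V)\simeq\stHom_A(W,V)
\end{equation}
for all modules $V,W$ and all acyclic complexes $T$. In particular $\ac$ induces a fully faithful functor $\stmodcat{A}\lra\K(A)$. If $X$ is a bounded acyclic complex, then $X\lra\ac X$ is a homotopy equivalence, because its cokernel is a right bounded acyclic complex of projective modules.

The dg category $\dg_A$ is Drinfeld's dg quotient \cite{Drinfeld}. It is obtained from $\modcat{A}$, placed in degree $0$, by freely adjoining for each projective module $P$ an endomorphism $\epsilon_P$ of degree $-1$ with $d\epsilon_P=1_P$. One has $H^0(\dg_A)=\stmodcat{A}$. A \emph{quasi-functor} $\dg_A\lra\dg_B$ is a dg bimodule $\mathcal X$ such that each $\mathcal X(-,V)$ is isomorphic, in the derived category of $\dg_B$, to a representable module \cite{Keller}. It induces a functor on $H^0$, and it is a \emph{dg lift} of $\phi$ if this functor is isomorphic to $\phi$.

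For $Z\in\Modcat{B}$ and $Y\in\modcat{A}$, define a functor $I(Z,Y):\modcat{A}\lra\Modcat{B}$ by
$$I(Z,Y)(V)=Z\otimes D\Hom_A(V,Y).$$
If $F$ is a functor with values in $\Modcat{B}$, defined on any full subcategory of $\modcat{A}$ that contains $Y$, then Yoneda's lemma gives
\begin{equation}\label{eqI}
\Nat(F,I(Z,Y))\simeq\Hom_B(F(Y),Z).
\end{equation}
Note that $I(B,DA)$ is the functor $B\otimes-$ given by the free bimodule $B\otimes A$.

The next lemma goes back to Auslander and Reiten \cite{AR}. We include the short proof.

\begin{Lemma}\label{bimod}
Let $U$ be a $B$-$A$-bimodule which is projective over $A$. If $U\otimes_AS$ is projective for every simple $A$-module $S$, then $U$ is a projective bimodule.
\end{Lemma}

\begin{proof}
Put $J=\rad A$. The module $U/UJ$ is projective over $B$. Since $A/J$ is separable, it is projective over $B\otimes(A/J)^{\op}$. So a projective cover $Q\lra U$ of bimodules induces an isomorphism $Q/QJ\lra U/UJ$. The cover splits over $A$, so its kernel $K$ satisfies $K=KJ$. Hence $K=0$.
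\end{proof}

\section{Coherent lifts and exact sequences}

In this section we replace a dg lift by a concrete functor into complexes, and determine its effect on exact sequences.

\begin{Definition}
A \emph{coherent lift} of a stable equivalence $\phi:\stmodcat{A}\lra\stmodcat{B}$ is a functor $C$ from $\modcat{A}$ to the category of complexes over $\Modcat{B}$ concentrated in degrees $\leq0$, together with isomorphisms $C(V)\simeq\ac\phi(V)$ in the homotopy category that are natural in $V$.
\end{Definition}

For instance, if $G$ induces $\phi$, then $\ac G$ is a coherent lift.

\begin{Lemma}\label{dgcoh}
If $\phi$ has a dg lift, then it has a coherent lift.
\end{Lemma}

\begin{proof}
By the construction of the dg quotient, $\dg_B(W,Z)=\Hom_B(W,\widetilde{\ac}Z)$, where $\widetilde{\ac}Z$ has $Z$ in degree $0$ and
$$\bigoplus_{P_1,\dots,P_n}\Hom_B(P_n,Z)\otimes\Hom_B(P_{n-1},P_n)\otimes\cdots\otimes\Hom_B(P_1,P_2)\otimes P_1$$
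in degree $-n$, the $P_i$ running through the projective modules. This is an augmented projective resolution of $Z$ in $\Modcat{B}$, so it is naturally homotopy equivalent to $\ac Z$.

Let $\mathcal X$ be a dg lift, and restrict it to $\modcat{A}$ and $\modcat{B}$. Then $\mathcal X(-,V)$ is a complex of contravariant functors on $\modcat{B}$ which depends functorially on $V\in\modcat{A}$. In the derived category of such functors it is naturally isomorphic to $\Hom_B(-,\ac\phi V)$. Apply the good truncation to degrees $\leq0$, and then the functorial projective resolution built from the epimorphisms $\bigoplus_ZF(Z)\otimes\Hom_B(-,Z)\lra F$. The result has the form $\Hom_B(-,C(V))$, where $C(V)$ is a complex in degrees $\leq0$ of direct sums of finite-dimensional modules. The functor $T\mapsto\Hom_B(-,T)$ is fully faithful on such direct sums, so $C$ is a functor. Between right bounded complexes of projective functors, morphisms in the derived category are homotopy classes of chain maps. This gives the natural isomorphism $C(V)\simeq\ac\phi V$.
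\end{proof}

\emph{From now until the proof of Theorem \ref{main}, the algebras $A$ and $B$ have no nodes, and $C$ is a coherent lift of a stable equivalence $\phi$.}

For a bounded complex $X$ over $\modcat{A}$, the complex $C(X)$ is an iterated extension of the complexes $\ac\phi(X^j)[-j]$. So it is acyclic and lies in $\K(B)$. If $Q$ is a right bounded complex of projective modules, then $C(Q)$ is contractible, since all its columns $C(Q^j)$ are contractible and they vanish for large $j$.

The following lemma refines the classical fact that stable equivalences preserve almost split sequences up to projective summands \cite[Chapter X]{ARS}. In this section, short exact sequences are placed in degrees $-2,-1,0$.

\begin{Lemma}\label{ARlemma}
Let $\xi:0\to X\lraf{f}Y\lraf{g}Z\to0$ be an almost split sequence over $A$, and let $\xi':0\to X'\lraf{f'}Y'\lraf{g'}Z'\to0$ be the almost split sequence over $B$ with $Z'\simeq\phi Z$. Then $X'\simeq\phi X$ in $\stmodcat{B}$, and $C(\xi)\simeq\xi'$ in $\K(B)$.
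\end{Lemma}

\begin{proof}
A map to $Z$ that factors through a projective module lifts to such a map to $Y$. It follows that, in $\stmodcat{A}$, the morphism $g$ is minimal right almost split and $f$ is a weak kernel of $g$.

Moreover $f$ is right minimal in $\stmodcat{A}$. This is clear if $X$ is projective. Otherwise $Y$ has a non-projective indecomposable summand, because $A$ has no nodes. The corresponding component of $f$ is irreducible, so it does not factor through a projective module. Thus $f$ is a non-zero morphism in $\stmodcat{A}$ with indecomposable source, and hence is right minimal. The same statements hold for $f'$ and $g'$.

Identify $\phi Z$ with $Z'$. There is an isomorphism $v:\phi Y\lra Y'$ with $g'v=\phi(g)$ in $\stmodcat{B}$. Let $L$ and $L'$ be the mapping cones of $g$ and $g'$. Then $v$ and $1_{Z'}$ extend to an isomorphism of triangles, whose third component is an isomorphism $w:C(L)\lra\ac L'$. We also have distinguished triangles
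$$\ac\phi X[1]\lra C(L)\lra C(\xi)\lra\ac\phi X[2],\qquad \ac X'[1]\lra\ac L'\lra\xi'\lra\ac X'[2].$$
By (\ref{eqa}), $\Hom_{\K}(\ac\phi X[1],\xi')=H^{-1}\Hom_B(\phi X,\xi')=0$. Hence there is $u:\phi X\lra X'$ such that $(\ac u[1],w)$ extends to a morphism between these two triangles. Composing with $\ac L'\lra\ac Y'[1]$, we get $f'u=v\phi(f)$. Both $f'$ and $v\phi(f)$ are right minimal weak kernels of $g'$. So $u$ is an isomorphism, and therefore $C(\xi)\simeq\xi'$.
\end{proof}

Almost split sequences do not generate all exact sequences in general. Nevertheless they suffice here, by a Nakayama argument.

\begin{Proposition}\label{exact}
Let $W$ and $X$ be bounded complexes over $\modcat{A}$, with $X$ acyclic.

$(1)$ The map $\Hom_{\K}(W,X)\lra\Hom_{\K}(C(W),C(X))$ is bijective.

$(2)$ The radical model of $C(X)$ is bounded. If $X$ is concentrated in degrees $\geq0$, then so is this model.
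\end{Proposition}

\begin{proof}
(1) By induction on the number of terms, and by shifting $X$, we may assume that $W$ is a module. For any bounded complex $V$, let $\kappa(V)$ be the mapping cone of the chain map
$$\gamma_V:\cpx{\Hom}_A(W,\ac V)\lra\cpx{\Hom}_B(C(W),C(\ac V))$$
given by $C$. Then $\kappa(V)$ is the total complex formed from the $\kappa(V^j)$. The inclusion $C(V)\lra C(\ac V)$ is a homotopy equivalence. So for a module $V$, the map $H^i(\gamma_V)$ is a natural transformation
$$H^i\Hom_A(W,\ac V)\lra H^i\Hom_B(\phi W,\ac\phi V).$$
Both sides vanish if $i>0$ or if $V$ is projective. For $i=0$ the map is the bijection of stable morphism spaces given by $\phi$.

Both sides are finitely presented functors of $V$. For the left side this holds because $\Hom_A(W,\ac-)$ is a complex of representable functors. Likewise $H^i\Hom_B(\phi W,\ac-)$ is finitely presented on $\modcat{B}$. It vanishes on projective modules, so it is the cokernel of a morphism between functors of the form $\stHom_B(Z,-)$. The equivalence $\phi$ turns these into functors of the form $\stHom_A(Z,-)$, which are finitely presented because left approximations by projective modules exist. Consequently each $H^i\kappa$ is a finitely presented functor on $\modcat{A}$ that vanishes on projective modules, and $H^i\kappa=0$ for $i\geq0$.

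Let $\xi$ be an almost split sequence with right-hand map $g:Y\lra Z$. By Lemma \ref{ARlemma} and (\ref{eqa}), the source and the target of $\gamma_\xi$ have cohomology only in degree $0$. There the cohomology groups are the cokernels of $\stHom_A(W,g)$ and $\stHom_B(\phi W,\phi g)$, and $\gamma_\xi$ identifies them. Thus $\kappa(\xi)$ is acyclic.

Suppose that some functor $H^i\kappa$ is non-zero on $\modcat{A}$, and take $i$ maximal. This functor has a simple quotient $\mu_Z$, and $Z$ is not projective. Let $\xi$ be the almost split sequence ending in $Z$. By the maximality of $i$, the space $H^i\kappa(\xi)$ is the cokernel of $H^i\kappa(g)$. Since $\mu_Z(g)=0$, it maps onto $\mu_Z(Z)\neq0$, a contradiction. Hence $\gamma_V$ is a quasi-isomorphism for all modules $V$, and so for all bounded complexes $V$. As $X\lra\ac X$ is a homotopy equivalence, (1) follows.

(2) First let $X=\xi$ be a short exact sequence, and let $T$ be the radical model of $C(\xi)$. It is acyclic and concentrated in degrees $\leq0$. Each $B$-module is stably isomorphic to some $\phi W$, and (1) and (\ref{eqa}) give
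$$H^i\Hom_B(\phi W,T)\simeq H^i\Hom_A(W,\xi)=0\qquad\mbox{for }i\neq0.$$
So $\Hom_B(-,T)$ is a projective resolution of a functor. The three-term complex $\Ker d_T^{-1}\to T^{-1}\to T^0$ gives a projective resolution of the same functor, and is therefore homotopy equivalent to $T$. Thus $T$ is concentrated in degrees $-2,-1,0$.

Now let $X$ be acyclic and concentrated in degrees $\geq0$. It has the subcomplex $X^0\to X^1\to\im d_X^1$, which is a short exact sequence in degrees $0,1,2$. The cone of the inclusion is homotopy equivalent to the shorter acyclic complex $\im d_X^1\to X^2\to\cdots$, which starts in degree $1$. Induction on the length proves (2).
\end{proof}

\section{Construction of the bimodules}

In this section we prove Theorem \ref{main}. We first construct an exact functor that induces $\phi$, and then correct it so that it has an exact left adjoint.

Let $J=\rad A$, choose $\ell$ with $J^{\ell}=0$, and put
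$$Y=\bigoplus_{i=1}^{\ell}D(A/J^i),\qquad \mathcal Y=\add(Y).$$
The category $\mathcal Y$ contains all simple and all injective $A$-modules. By Auslander's theorem \cite[Chapter III]{Auslander}, the algebra $\End_A(Y)$ has finite global dimension. Since $k$ is perfect, it also has finite projective dimension as a bimodule over itself \cite{Eilenberg}.

The next lemma is the key step. It shows that the negative part of a minimal coresolution of $C$ on $\mathcal Y$ is given by projective bimodules.

\begin{Lemma}\label{key}
There are a complex $\cpx{Q}$ of finitely generated projective $B$-$A$-bimodules, concentrated in degrees $<0$, and a natural chain map
$$\theta_V:C(V)\lra\cpx{Q}\otimes_AV\qquad(V\in\modcat{A})$$
such that $C'(V):=\con(\theta_V)[-1]$ is homotopy equivalent to a module in degree $0$ for every $V\in\mathcal Y$.
\end{Lemma}

\begin{proof}
Let $\mathcal J$ be the category of those functors on $\mathcal Y$ which are direct summands of $I(Z,Y)$ for some $Z\in\modcat{B}$. By (\ref{eqI}),
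$$\Nat(I(Z_1,Y_1),I(Z_2,Y_2))\simeq\Hom_B(Z_1,Z_2)\otimes\Hom_A(Y_2,Y_1).$$
Thus $\mathcal J$ is a Krull--Schmidt category with finite-dimensional morphism spaces. Since $k$ is perfect, its radical is given on the right-hand side by $\rad\otimes\Hom+\Hom\otimes\rad$. Right bounded complexes over $\mathcal J$ have radical models. Idempotents split in their homotopy category, as one sees by applying the Fitting decomposition in each degree to an endomorphism of a radical model.

\emph{Step 1. There are a right bounded radical complex $\cpx{I}$ over $\mathcal J$ and a chain map $C|_{\mathcal Y}\lra\cpx{I}$ which is a homotopy equivalence at each $V\in\mathcal Y$.}

The bifunctor $\Hom_A(-,-)$ on $\mathcal Y$ has a finite resolution $\mathcal P_{\bullet}$ by direct summands of finite sums of copies of $\Hom_A(-,Y)\otimes\Hom_A(Y,-)$. For fixed $V\in\mathcal Y$, the augmentation $\mathcal P_{\bullet}(V,-)\lra\Hom_A(V,-)$ is a projective resolution of a projective functor, hence a homotopy equivalence. So the natural map from $C(V)$ to the total complex of $\Nat(\mathcal P_{\bullet}(V,-),C)$ is a homotopy equivalence.

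Regard this total complex as a complex of functors of $V$. It has finitely many columns, each of which is a direct summand of a finite sum of copies of $I(C(Y),Y)$. The latter is homotopy equivalent to $I(\ac\phi Y,Y)$, a right bounded complex over $\mathcal J$. Hence every column, and then the total complex, is homotopy equivalent to a right bounded complex over $\mathcal J$. Let $\cpx{I}$ be its radical model.

\emph{Step 2. For $i<0$ we have $I^i\in\add I(B,DA)$.}

Let $Z\in\modcat{B}$ and $Y_0\in\mathcal Y$ be indecomposable. The restriction of $\mu_{Y_0}$ to $\mathcal Y$ has a finite projective resolution. So there is a bounded complex
$$R=(0\lra Y_0\lra R^1\lra\cdots\lra R^m\lra0)$$
over $\mathcal Y$, in degrees $\geq0$, such that for all $Y_1\in\mathcal Y$ the complex $\Hom_A(R,Y_1)$ has cohomology $\mu_{Y_0}(Y_1)$, concentrated in degree $0$. Taking $Y_1=DA$, we see that $R$ is acyclic if $Y_0$ is not injective.

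For $F=I(Z_1,Y_1)$, the complex $\mu_Z(F(R))=\mu_Z(Z_1)\otimes D\Hom_A(R,Y_1)$ has cohomology only in degree $0$, where it is $\mu_Z(Z_1)\otimes D\mu_{Y_0}(Y_1)$. Put $s(F)=H^0\mu_Z(F(R))$ for $F\in\mathcal J$. By the description of the radical, the functor $s$ kills all radical morphisms of $\mathcal J$, and it is non-zero on every non-zero direct summand of $I(Z,Y_0)$. In particular $s(\cpx{I})$ has zero differential. Computing the cohomology of the double complex $\mu_Z(I^i(R^j))$, and using Step 1, we obtain
$$s(I^i)\simeq\mu_Z^i(\cpx{I}(R))\simeq\mu_Z^i(C(R)).$$

Let $i<0$. If $Z$ is not projective, then the last space is zero, because $C(R)$ is an iterated extension of the complexes $\ac\phi(R^j)[-j]$ with $j\geq0$. If $Y_0$ is not injective, it is zero by Proposition \ref{exact}(2). So $I^i$ can have a non-zero summand in common with $I(Z,Y_0)$ only if $Z$ is projective and $Y_0$ is injective. This proves Step 2.

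\emph{Step 3. Conclusion.}

By (\ref{eqI}), for any functor $F$ on $\modcat{A}$, the natural transformations $F\lra I(B,DA)$ on $\modcat{A}$ and on $\mathcal Y$ are the same. So the quotient complex $\sigma_{<0}\cpx{I}$, formed by the terms of negative degree, is the restriction of $\cpx{Q}\otimes_A-$ for a complex $\cpx{Q}$ of projective bimodules. For the same reason, the composite $C|_{\mathcal Y}\lra\cpx{I}\lra\sigma_{<0}\cpx{I}$ extends to a natural chain map $\theta$ on $\modcat{A}$.

For every module $V$ there is a distinguished triangle
\begin{equation}\label{eqC}
\cpx{Q}[-1]\otimes_AV\lra C'(V)\lra C(V)\lra\cpx{Q}\otimes_AV.
\end{equation}
Hence the radical model of $C'(V)$ is concentrated in degrees $\leq0$. If $V\in\mathcal Y$, then also $C'(V)\simeq\sigma_{\geq0}\cpx{I}(V)$, so this model is concentrated in degree $0$.
\end{proof}

Since $C(V)$ is acyclic, the first map in (\ref{eqC}) is a quasi-isomorphism. Hence $\cpx{Q}[-1]\otimes_AV$ has cohomology only in degree $0$ when $V$ is simple. The terms of $\cpx{Q}$ are projective over $A$, so the same holds for all $V$ by induction on the length. Therefore
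$$E_0=M_0\otimes_A-,\qquad\mbox{where }M_0=H^{-1}(\cpx{Q}),$$
is an exact functor. As $C'(V)$ is concentrated in degrees $\leq0$, we have a natural quasi-isomorphism $\pi_V:C'(V)\lra H^0C'(V)=E_0(V)$.

Let $P'$ be an indecomposable projective $B$-module which is not injective, and let $\alpha'$ be the almost split sequence starting in $P'$. By Lemma \ref{ARlemma}, we have $\alpha'\simeq C(\alpha)$ for an almost split sequence $\alpha$ over $A$ which starts in a projective module $P$. The same lemma shows that $P\leftrightarrow P'$ is a bijection between the indecomposable non-injective projective modules over $A$ and over $B$. We place $\alpha$ and $\alpha'$ in degrees $0,1,2$.

\begin{Proposition}\label{exactfunctor}
$(1)$ The functor $E_0$ preserves projective modules and induces $\phi$.

$(2)$ For each pair $P\leftrightarrow P'$ there is an exact sequence of functors
$$0\lra\mu_P\lra\mu_{P'}E_0\lra\delta_{P'}\lra0,$$
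in which $\delta_{P'}$ is an exact functor and the image of $\mu_P$ is stable under $\End_B(P')$.
\end{Proposition}

\begin{proof}
If $X$ is a bounded acyclic complex, then $\cpx{Q}\otimes_AX$ is a right bounded acyclic complex of projective modules. So $C'(X)\lra C(X)$ is a homotopy equivalence. In particular $C'(\alpha)\simeq\alpha'$. By (\ref{eqmu}), the triangle functor $C'$ gives a morphism of cohomological functors on bounded complexes
$$t_X^i:\ \mu_P^i(X)=\Hom_{\K}(\alpha,X[i])\lra\Hom_{\K}(\alpha',C'(X)[i])=\mu_{P'}^i(C'(X)).$$
By Proposition \ref{exact}(1), all $t_X^i$ are bijective when $X$ is acyclic.

Let $\mathcal U$ be the class of bounded complexes $X$ such that $t_X^i$ is bijective for $i<0$ and injective for $i=0$. By the four lemma, $\mathcal U$ is closed under extensions in the homotopy category. It contains the acyclic complexes, so it is closed under quasi-isomorphisms and under extensions in the bounded derived category.

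If $S$ is simple, then $S$ and $C'(S)$ are modules up to homotopy, so $S[-1]\in\mathcal U$. Hence $V[-1]\in\mathcal U$ for all modules $V$. If $I$ is injective, then $\mu_P(I)=0$ and $C'(I)$ is a module up to homotopy, so $I\in\mathcal U$. An embedding of a module $V$ in an injective module $I$ gives a triangle $(I/V)[-1]\to V\to I\to I/V$ in the derived category. So every module $V$ lies in $\mathcal U$. This means that $t_V^0$ is injective and that
$$\mu_{P'}^i(C'(V))=0\qquad\mbox{for }i<0.$$

(1) Let $T$ be the radical model of $C'(V)$. It is bounded: this holds for simple modules by Lemma \ref{key} and for short exact sequences by Proposition \ref{exact}(2), and so for all modules by induction on the length. By (\ref{eqC}), the terms of $T$ in negative degrees are projective. By the preceding paragraph they are injective. Since $T$ has no cohomology in negative degrees, a leftmost non-zero term in negative degree would embed, and hence split, into the next term. This is impossible in a radical complex. Thus $T$ is concentrated in degree $0$, and $\pi_V$ is a homotopy equivalence for every $V$.

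If $V$ is projective, then $C(V)$ is contractible, and (\ref{eqC}) shows that $E_0V$ is projective. In general, the composite $E_0V\simeq C'(V)\lra C(V)\simeq\ac\phi V$ defines, by (\ref{eqa}), a natural morphism $E_0V\lra\phi V$ in $\stmodcat{B}$. The cone of this composite is a right bounded complex of projective modules. Applying $\Hom_{\K}(-,\ac Z)$, we see that $\stHom_B(\phi V,Z)\lra\stHom_B(E_0V,Z)$ is bijective for all $Z$. So $E_0$ induces $\phi$.

(2) By the proof of (1), $\pi_X$ is a homotopy equivalence for every bounded complex $X$. So we may identify $C'$ with $E_0$, and choose a homotopy equivalence $j:\alpha'\lra E_0(\alpha)$ representing the isomorphism used above. Then $t_X^i$ is the map induced on cohomology by the natural transformation
$$t:\mu_P\lra\mu_{P'}E_0,\qquad h\longmapsto E_0(h)j^0.$$
We have seen that $t$ is injective on modules. It is a quasi-isomorphism on every short exact sequence, so its cokernel $\delta_{P'}$ is exact. Finally, $\End_B(P')$ acts on $\mu_{P'}=\Hom_{\K}(\alpha',-)$ through $\mu_{P'}(P')=\End_{\K}(\alpha')$. Since $\End_{\K}(\alpha)\lra\End_{\K}(\alpha')$ is surjective by Proposition \ref{exact}(1), this action preserves the image of $t$.
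\end{proof}

The functors $\delta_{P'}$ measure superfluous projective summands, which we now remove.

\begin{Lemma}\label{clean}
There is a bimodule ${}_BM_A$, projective on each side, such that $E=M\otimes_A-$ induces $\phi$, preserves injective modules, and satisfies $\mu_{P'}E\simeq\mu_P$ for each pair $P\leftrightarrow P'$.
\end{Lemma}

\begin{proof}
Write $P'=Bf$ for a primitive idempotent $f$, and choose a division algebra $\Delta\subseteq fBf$ complementary to the radical. By Proposition \ref{exactfunctor}(2), we have $\delta_{P'}\simeq X\otimes_A-$, where $X=\delta_{P'}(A)$ is a $\Delta$-$A$-bimodule which is projective over $A$. As $\Delta$ is separable, $X$ is a projective bimodule. So the surjection $fM_0=\Hom_B(P',M_0)\lra X$ has a bimodule section, which yields a homomorphism $Bf\otimes_{\Delta}X\lra M_0$ of $B$-$A$-bimodules. Let $\iota:K\lra M_0$ be the sum of these homomorphisms over all $P'$.

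For every module $V$, the module $K\otimes_AV$ is a direct sum of copies of the modules $P'$. By construction, $\mu_{P'}(\iota\otimes_AV)$ is a section of the projection $\mu_{P'}(E_0V)\lra\delta_{P'}(V)$. Hence $\iota\otimes_AV$ is a split monomorphism with projective source. Let $M$ be the cokernel of $\iota$. Then $E=M\otimes_A-$ is exact, being the cokernel of a monomorphism between exact functors. It preserves projective modules, induces $\phi$, and satisfies $\mu_{P'}E\simeq\mu_P$. In particular $M$ is projective on each side.

Let $I$ be an indecomposable injective $A$-module. Since $\mu_{P'}(EI)\simeq\mu_P(I)=0$, every projective summand of $EI$ is injective. A non-projective indecomposable summand $X'$ of $EI$ is isomorphic to $\phi I$ in $\stmodcat{B}$. If $X'$ were not injective, it would start an almost split sequence, and by Lemma \ref{ARlemma} so would $I$. This is impossible, and so $EI$ is injective.
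\end{proof}

We can now finish the proof. As in \cite{Rickard,DMV}, the second bimodule comes from an adjoint functor.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
The implication $(1)\Rightarrow(2)$ is clear. If $G$ induces $\phi$, then $G$ extends to a dg functor $\dg_A\lra\dg_B$ by $\epsilon_P\mapsto\epsilon_{GP}$. This gives $(2)\Rightarrow(3)$.

Assume (3). By Lemma \ref{dgcoh}, $\phi$ has a coherent lift, so we have $M$ and $E$ as in Lemma \ref{clean}. Put $N=\Hom_{A^{\op}}(M,A)$. Then $N$ is projective over $A$, and $E\simeq\Hom_A(N,-)$. Since $DN\simeq E(DA)$ is injective, $N$ is projective over $B$. Thus the left adjoint $L=N\otimes_B-$ of $E$ is exact and preserves projective modules. The adjunction passes to the stable categories, where $E$ is an equivalence. Therefore the unit $\eta_W:W\lra ELW$ and the counit $\varepsilon_V:LEV\lra V$ are isomorphisms in the stable categories.

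We claim that $\eta_W$ is a split monomorphism for each simple $B$-module $W$. If $W$ is not projective, this holds because $\eta_W$ is a stable isomorphism. If $W$ is projective, then it is not injective, as $B$ has no semisimple summand. So $W=P'$ for a pair $P\leftrightarrow P'$. Since $\mu_{P'}(EP)\neq0$, there is a split monomorphism $W\lra EP$. It factors through $\eta_W$, which proves the claim.

By induction on the length, $\eta_W$ is injective for all $W$. Hence there is an exact sequence of bimodules
$$0\lra B\lra M\otimes_AN\lra U'\lra0$$
in which $U'\otimes_B-$ is exact and takes simple modules to projective modules. By Lemma \ref{bimod}, the bimodule $U'$ is projective. So $M\otimes_AN\simeq B\oplus U'$.

The functor $E$ is non-zero on every simple $A$-module. This is clear for the non-projective ones. A simple projective module $P$ is not injective, so $\mu_{P'}(EP)\neq0$. Thus $E$ is faithful, and each $\varepsilon_V$ is surjective. A surjection which is a stable isomorphism splits and has projective kernel. By Lemma \ref{bimod} again, we have an exact sequence
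$$0\lra U\lra N\otimes_BM\lra A\lra0$$
with $U$ a projective bimodule, and this sequence splits after applying $-\otimes_AV$ for any module $V$. Choose a split monomorphism of bimodules $u:U\lra A^r\otimes A$. By (\ref{eqI}), bimodule homomorphisms from a bimodule $X$ to $A^r\otimes A$ correspond naturally to $A$-homomorphisms $X\otimes_ADA\lra A^r$. The splitting for $V=DA$ therefore shows that $u$ extends to $N\otimes_BM$. Hence $N\otimes_BM\simeq A\oplus U$, and $\phi$ is of Morita type.

It remains to prove the last assertion. A quasi-equivalence is a dg lift of the stable equivalence that it induces, so one direction follows from $(3)\Rightarrow(1)$. Conversely, let $\phi$ be of Morita type, and take $E$ and $L$ as above. The complex $E(\ac V)$ is an augmented projective resolution of $EV$. So, up to homotopy equivalence, the dg functor defined by $E$ acts on morphism complexes as
$$\Hom_A(W,\ac V)\lra\Hom_B(EW,E(\ac V))\simeq\Hom_A(LEW,\ac V).$$
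This map is induced by $\varepsilon_W$, a split epimorphism with projective kernel. Since $\ac V$ is acyclic, it is a quasi-isomorphism.
\end{proof}

{\it Remark:} The proof gives an explicit construction. The bimodule $M_0$ is the cokernel of the differential $I^{-2}\lra I^{-1}$ in Lemma \ref{key}. It depends only on the restriction of the lift to the module $Y$ and its endomorphisms. The rest of the lift is used to prove that the resulting functor induces $\phi$ on all modules.

\section{Algebras with nodes and derived equivalences}

In this section we prove the two corollaries and give examples.

We first recall the construction of Mart\'inez-Villa \cite{MV}. Let $A$ be any algebra, and write $A=\Sigma\oplus J$ with $\Sigma$ a semisimple subalgebra and $J=\rad A$. Let $e$ be the central idempotent of $\Sigma$ corresponding to the nodes. Then $JeJ=0$, and the trace of the nodes in $A$ is the ideal $\mathfrak a=eJ$, which has square zero. Let $\mathfrak b$ be the left annihilator of $\mathfrak a$. The algebra $A/\mathfrak b$ is semisimple. Put
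$$A'=\begin{pmatrix}A/\mathfrak a&0\\ \mathfrak a&A/\mathfrak b\end{pmatrix}.$$
An $A'$-module is a triple $(X,W,h)$, where $X$ is an $A/\mathfrak a$-module, $W$ is an $A/\mathfrak b$-module and $h:\mathfrak a\otimes_AX\lra W$ is a homomorphism. By \cite[Theorem 2.10]{MV}, the algebra $A'$ has no nodes, and the functor
$$H:\modcat{A}\lra\modcat{A'},\qquad V\longmapsto(V/\mathfrak aV,\ \mathfrak aV,\ \mbox{multiplication})$$
induces a stable equivalence. Deleting the semisimple summands of $A'$ gives the algebra $A^{\circ}$ and the equivalence $\rho_A$ of the introduction.

\begin{Lemma}\label{nodes}
Both $\rho_A$ and $\rho_A^{-1}$ are induced by functors.
\end{Lemma}

\begin{proof}
Adding and deleting semisimple summands are given by functors, so it suffices to lift the stable quasi-inverse of $H$. The subspace $A_1=\Sigma\oplus(1-e)J$ is a subalgebra, and $A=A_1\oplus\mathfrak a$. Define $H'(X,W,h)=X\oplus\im h$, with the action
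$$(a_1+a)(x,w)=(a_1x,\ a_1w+h(a\otimes x))\qquad(a_1\in A_1,\ a\in\mathfrak a).$$
This is a functor $\modcat{A'}\lra\modcat{A}$. It sends $H(A)$ to $A$ and $(0,W,0)$ to $0$, so it preserves projective modules. Moreover $HH'(X,W,h)=(X,\im h,h)$. The natural inclusion of this module in $(X,W,h)$ has a projective complement $(0,W',0)$, because $A/\mathfrak b$ is semisimple. Hence $H'$ induces a quasi-inverse of the stable equivalence given by $H$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cornodes}}]
If $\phi$ is induced by a functor, then it has a dg lift, as in the proof of Theorem \ref{main}. If $\phi$ has a dg lift, then so does $\psi=\rho_B\phi\rho_A^{-1}$, by Lemma \ref{nodes}. Then $\psi$ is of Morita type by Theorem \ref{main}. Finally, if $\psi$ is of Morita type, then so is $\psi^{-1}$, and Lemma \ref{nodes} shows that $\phi$ and $\phi^{-1}$ are induced by functors.
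\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{corderived}}]
By Theorem \ref{main}, $\phi$ is of Morita type. We apply the following theorem of Hu and Xi \cite[Theorem 1.1]{HuXi2}: if $A$ and $B$ are algebras without semisimple summands over an algebraically closed field, and the Frobenius part of $A$ is representation-finite, then every stable equivalence of Morita type between them lifts to an iterated almost $\nu$-stable derived equivalence $F$. This gives the first assertion.

By \cite[Theorem 1.1]{Hu}, all terms in non-zero degrees of the tilting complex associated to $F$ lie in the additive closure of the maximal $\nu$-stable module. If this module is zero, the tilting complex is a projective generator. Then $A$ and $B$ are Morita equivalent.
\end{proof}

We end with two simple examples concerning the hypotheses and the proof of Theorem \ref{main}.

\smallskip
{\parindent=0pt\bf Examples:} (1) Let $A=k[x]/(x^2)$. Its simple module is a node, and $A^{\circ}$ is the algebra of triangular $2\times2$ matrices. The equivalence $\rho_A$ is induced by a functor. It is not of Morita type, since $A^{\circ}$ has finite global dimension and $A$ does not. So nodes must be excluded in Theorem \ref{main}.

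(2) Let $A$ be a connected hereditary algebra which is not semisimple. It has no nodes. Let $G(V)$ be the intersection of the kernels of all homomorphisms $V\lra A$. Then $V/G(V)$ is projective, so $G$ induces the identity of $\stmodcat{A}$, and yet $G(A)=0$. Thus the bimodule in Theorem \ref{main} cannot in general be obtained by evaluating the given functor at $A$, as one does in Morita's theorem.

\begin{thebibliography}{99}
{\small
\bibitem{Auslander} {\sc M. Auslander}, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem{Auslander2} {\sc M. Auslander}, Representation theory of Artin algebras I, II, \emph{Comm. Algebra} \textbf{1} (1974), 177--268, 269--310.

\bibitem{AR} {\sc M. Auslander} and {\sc I. Reiten}, On a theorem of E. Green on the dual of the transpose, in: \emph{Representations of finite-dimensional algebras}, CMS Conf. Proc. \textbf{11} (1991), 53--65.

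\bibitem{ARS} {\sc M. Auslander}, {\sc I. Reiten} and {\sc S. O. Smal\o}, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem{Broue} {\sc M. Brou\'e}, Equivalences of blocks of group algebras, in: \emph{Finite-dimensional algebras and related topics}, Kluwer, 1994, 1--26.

\bibitem{Drinfeld} {\sc V. Drinfeld}, DG quotients of DG categories, \emph{J. Algebra} \textbf{272} (2004), 643--691.

\bibitem{DMV} {\sc A. S. Dugas} and {\sc R. Mart\'inez-Villa}, A note on stable equivalences of Morita type, \emph{J. Pure Appl. Algebra} \textbf{208} (2007), 421--433.

\bibitem{Eilenberg} {\sc S. Eilenberg}, Algebras of cohomologically finite dimension, \emph{Comment. Math. Helv.} \textbf{28} (1954), 310--319.

\bibitem{Hu} {\sc W. Hu}, On iterated almost $\nu$-stable derived equivalences, \emph{Comm. Algebra} \textbf{40} (2012), 3920--3932.

\bibitem{HuXi1} {\sc W. Hu} and {\sc C. C. Xi}, Derived equivalences and stable equivalences of Morita type, I, \emph{Nagoya Math. J.} \textbf{200} (2010), 107--152.

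\bibitem{HuXi2} {\sc W. Hu} and {\sc C. C. Xi}, Derived equivalences and stable equivalences of Morita type, II, \emph{Rev. Mat. Iberoam.} \textbf{34} (2018), 59--110.

\bibitem{Keller} {\sc B. Keller}, On differential graded categories, in: \emph{International Congress of Mathematicians}, Vol. II, Eur. Math. Soc., 2006, 151--190.

\bibitem{LiuXi} {\sc Y. M. Liu} and {\sc C. C. Xi}, Constructions of stable equivalences of Morita type for finite dimensional algebras II, \emph{Math. Z.} \textbf{251} (2005), 21--39.

\bibitem{MV} {\sc R. Mart\'inez-Villa}, Algebras stably equivalent to $l$-hereditary, in: \emph{Representation theory II}, Lecture Notes in Math. \textbf{832}, Springer, 1980, 396--431.

\bibitem{Rickard} {\sc J. Rickard}, Some recent advances in modular representation theory, in: \emph{Algebras and modules I}, CMS Conf. Proc. \textbf{23} (1998), 157--178.

\bibitem{Xi} {\sc C. C. Xi}, Stable equivalences of adjoint type, \emph{Forum Math.} \textbf{20} (2008), 79--97.
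}
\end{thebibliography}

\end{document}
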